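# Exact and near-deterministic teleportation of laser light with a dissimilar quantum light source

Claude

*Autonomous unpublished manuscript*

**Abstract**

Quantum networks will need to move qubits from laser pulses onto single photons and quantum memories. Teleportation [1] provides this interface. Stevenson et al. demonstrated it with a quantum dot source of entangled photons at a fidelity of 0.77 [2], and later four-state relays reached 0.90 [3] and 0.945 [4]. However, these experiments and the latest proposals [5,6] herald on one or two detector clicks, and treat the other laser photons as noise. Even with perfect components, two-click teleportation succeeds for at most 18% of pulses. Here we show theoretically that the extra photons are a resource. With one entangled pair, lossless linear optics, photon counting and feedback, the unknown polarisation of a laser can be teleported with fidelity exactly one at any brightness. This holds despite bandwidth mismatch, detuning, fine-structure splitting and the time correlation of a radiative cascade. The success probability passes the 50% limit of a linear Bell measurement and tends to one, with no ancillary photons. For a temporally uncorrelated pair and a laser pulse of mean photon number $\mu$, the failure probability falls as $1/\mu$ for every polarisation. If no run is discarded, the infidelity falls as $1/\mu^2$, quadratically below the classical limit.

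**Main Text**

A linear optics Bell measurement on two single photons succeeds at most half of the time [7]. A laser pulse contains exactly one photon with probability $\mu e^{-\mu}$, so the usual two-click herald teleports its polarisation with probability at most $\mu e^{-\mu}/2\le 1/(2e)$. Quantum dots pay a further price, because fine-structure splitting and the cascade reveal which path a photon took [8]. Recent experiments still trade rate for fidelity with narrow time windows [9].

The known ways past 50% use ancillary non-classical light [10,11], entangled multi-photon inputs [12] or optical nonlinearity [13]. Several copies of the input are known to help when the receiver makes no correction, but the success probability then stays below 1/2 even for arbitrary measurements [14]. We instead keep the whole click record and let the receiver correct for it.

The input is a coherent state with known envelope $\beta(t)$ and mean photon number $\mu=\int|\beta|^2dt$. Its optical phase and its polarisation $|\psi\rangle=\psi_H|H\rangle+\psi_V|V\rangle$ are unknown. We write $p=|\psi_H|^2$ and $q=|\psi_V|^2$. A triggered source sends a biexciton (XX) photon to Alice and an exciton (X) photon to Bob, in the normalised state

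$$|\Psi\rangle=\frac1{\sqrt2}\sum_{\sigma=H,V}\iint dt\,ds\,f_\sigma(t,s)\,|\sigma,t\rangle_{XX}|\sigma,s\rangle_X,\qquad f_\sigma(t,s)=g_\sigma(t)h_\sigma(s)\chi(t,s).\tag{1}$$

The moduli $|g|$, $|h|$ and $|f|$ do not depend on $\sigma$, and the phases are arbitrary known functions. For a *cascade*, $\chi=1$ when $t<s$ and is zero otherwise, which covers any decay rates and fine-structure splitting. For an *uncorrelated pair*, such as a photon entangled with a memory, $\chi=1$ throughout.

Alice splits both of her inputs into H and V arms. In each arm she passes the laser through a phase modulator, mixes it with the XX light on a 50:50 beamsplitter, and counts photons at both outputs. Click $j$ has a time $t_j$ and an output port $\epsilon_j=\pm1$. We write $\beta_j$ for $\beta(t_j)$ times the modulator's phase factor. Whatever the number of clicks, Bob's photon is left in a state proportional to (see Methods)

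$$\int ds\,\big[\psi_V\,C_H(s)|H,s\rangle+\psi_H\,C_V(s)|V,s\rangle\big],\qquad C_\sigma(s)=\sum_{j\in\sigma}\epsilon_j\frac{f_\sigma(t_j,s)}{\beta_j},\tag{2}$$

where the sum runs over the clicks in arm $\sigma$.

The functions $C_\sigma$ are fixed by the record and do not involve $\psi$. Multi-photon events therefore distort the qubit in a known way, which a local filter [15] can undo. Bob delays his photon until the record arrives. He then multiplies component $\sigma$ at time $s$ by $\min(|C_H|,|C_V|)/C_\sigma$, blocking both components if either function vanishes, and exchanges H and V. Rejected light goes to a detector that flags failure.

The transmitted photon is in the product of $|\psi\rangle$ and a temporal wavepacket, so the fidelity is $F=1$. No coincidence window is needed. The phase part of this correction is familiar from time-resolved feed-forward [16] and fine-structure erasure [17]. The amplitude part deals with photon number, bandwidth and the cascade. The success probability is

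$$P=\frac1{2pq}\Big\langle\int ds\,\min\big(|C_H(s)|^2,|C_V(s)|^2\big)\Big\rangle,\tag{3}$$

where $\langle\cdot\rangle$ averages over the records that the laser alone would produce.

Because of the random signs $\epsilon_j$, each $C_\sigma$ performs a random walk, and the two moduli usually differ. Alice removes this randomness by feedback. She sets each modulator so that the next term of the sum, whichever its sign, is at right angles in the complex plane to the sum so far. This is a finite-intensity, click-by-click form of Wiseman's adaptive phase measurement [18,19], with the unknown input acting as its own local oscillator. It gives

$$|C_\sigma(s)|^2=S_\sigma(s)\equiv\sum_{j\in\sigma}\frac{|f(t_j,s)|^2}{|\beta_j|^2}\tag{4}$$

for all $s$ at once. Late or imperfect feedback affects only $P$, since equation 2 holds for any recorded modulator settings.

We first take an uncorrelated pair and a matched laser envelope, $|\beta|^2\propto|g|^2$. For every polarisation we find $P\ge(1-e^{-\mu})/2$, so every non-empty pulse is on average at least as useful as a single photon. For the equatorial states $p=q$, which include the diagonal (D, A) and circular (R, L) states,

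$$P=1-e^{-\mu}\big[I_0(\mu)+I_1(\mu)\big],\tag{5}$$

where $I_k$ are modified Bessel functions. This passes 1/2 near $\mu=2.3$ and approaches $1-\sqrt{2/\pi\mu}$ (Table 1).

**Table 1 | Success probability at unit fidelity, for matched envelopes.**

| $\mu$ | Two-click herald | This work, any state (lower bound) | This work, equatorial states |
|---|---|---|---|
| 1 | 0.184 | 0.316 | 0.326 |
| 3 | 0.075 | 0.475 | 0.560 |
| 10 | 0.0002 | 0.49998 | 0.751 |

The sources need not be matched. For any envelope and either type of pair,

$$1-P\le|p-q|+\kappa,\qquad \kappa=\int ds\left[\int dt\,\frac{|f(t,s)|^4}{|\beta(t)|^2}\right]^{1/2}.\tag{6}$$

Consider a CW laser of photon flux $\Phi$ and a cascade with decay rates $\gamma_{XX}=2\gamma_X$. Then $\kappa=(\pi/4)\sqrt{\gamma_{XX}/\Phi}$. Equatorial states are teleported exactly with $P\ge0.75$ at ten laser photons per XX lifetime, and $P\ge0.92$ at one hundred.

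To cover the whole Poincaré sphere, Alice first spends a mean of $\mu_0$ laser photons on a rough polarisation estimate. She rotates the estimate onto the equator, and Bob later undoes the rotation. Then $1-P\le3/\sqrt{\mu_0}+\kappa$ for every input. A poor estimate lowers the rate but leaves the fidelity at one.

For uncorrelated pairs, equations 3 and 4 give the largest unit-fidelity success probability of any analyser that neither stores light nor converts H into V (see Methods). This class allows any splitting ratio and any feedback, and contains the analysers of refs. 2 and 4.

Leaving this class gives faster convergence. For an uncorrelated pair, Alice spends half of the pulse on the estimate and rotates it onto H, so that the V component of the laser is nearly dark. She mixes *both* XX polarisations with a little of this dark component until the first click. She then feeds the bright component to the arm that did not click. The laser envelope that we use is given in Methods; for an exponential photon it simply decays at half the photon's rate. For every input polarisation, this two-stage analyser gives

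$$F=1,\qquad 1-P\le\frac{10}{\mu}+O(\mu^{-2}).\tag{7}$$

If Bob corrects only the phases and accepts every run, it gives instead

$$P=1,\qquad 1-F\le\frac{56}{\mu^2}+O(\mu^{-3}).\tag{8}$$

The same two scalings are known for teleporters that use large entangled ancilla states [10,20]. Here they need only one pair and the laser light itself.

A bright pulse can also be measured and re-prepared, so the usual classical limit of 2/3 does not apply. With $N$ photons the best classical fidelity, averaged over the sphere, is $(N+1)/(N+2)$ [21]. For a pulse of random optical phase, any deterministic classical teleporter therefore has $1-F\ge1/(\mu+2)$. Equation 8 beats this limit quadratically, without post-selection.

These results assume a coherent pair, no loss and accurate click times. Suppose that the real source state, including dephasing, loss and background light, has fidelity $F_s$ to equation 1. The unit-fidelity protocols then deliver a wrongly polarised photon with probability at most $1-F_s$ per attempt.

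Loss can be treated exactly in the setting of equation 5. At every $\mu$ and every XX efficiency $0<\eta<1$, our protocol has both a higher rate and a higher fidelity than the number-resolved two-click herald. The gain is small when $\eta\ll1$, since high fidelity then requires a weak laser.

**Conclusion**

We have shown that the Poissonian statistics of a laser and its mismatch with a quantum emitter need not limit the fidelity of teleportation, and that the success probability can approach one with linear optics. The results are analytical, and no experiment is reported. Realising the full gain requires efficient, coherent sources and modulation faster than the interval between clicks, which favours long-lived emitters for a first test. The method consumes several copies of the input, so it does not provide a complete Bell measurement on two single photons. Its natural use is to load laser-encoded states into single photons or memories. Whether the exponents in equations 7 and 8 are optimal remains open.

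**Methods**

**Model.** The optics are lossless and the detectors resolve all click times. The laser envelope is non-zero wherever the XX photon can arrive. A CW laser is gated, later XX photons trigger a veto, and CW results refer to the limit of a long gate. Expressions at $pq=0$ are defined by continuity.

For an uncorrelated pair we normalise $g$ and $h$ separately. For the cascade, with $0<t<s$,

$$g_\sigma(t)=e^{-(\gamma_{XX}-\gamma_X)t/2-i\omega_\sigma t},\qquad h_\sigma(s)=\sqrt{\gamma_{XX}\gamma_X}\,e^{-\gamma_Xs/2-i\omega'_\sigma s},$$

where the XX and X frequencies $\omega_\sigma$ and $\omega'_\sigma$ include the fine-structure splitting.

**Conditional state.** Let $a_\sigma$ and $b_\sigma$ annihilate laser and XX photons, and let $\phi_\sigma$ be the modulator phase. A click applies the operator $[e^{i\phi_\sigma}a_\sigma(t)+\epsilon\, b_\sigma(t)]/\sqrt2$. The settings depend only on earlier clicks, so each record fixes them. The amplitude of the record is found by applying the product of its click operators to the input and projecting Alice's modes onto vacuum.

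Each $a_\sigma(t)$ acts on the laser as the number $\beta(t)\psi_\sigma$. Exactly one factor must supply a $b$, because there is one XX photon. Bob's unnormalised state is therefore

$$\Big[e^{-\mu/2}\prod_k\frac{\beta_k\psi_{\sigma_k}}{\sqrt2}\Big]\times\frac1{\sqrt2}\int ds\sum_j\frac{\epsilon_jf_{\sigma_j}(t_j,s)}{\beta_j\psi_{\sigma_j}}\,|\sigma_j,s\rangle.\tag{9}$$

The squared modulus of the bracket is the probability density of the record for the laser alone. Under this density the clicks in the two arms are independent Poisson processes with rates $p|\beta|^2$ and $q|\beta|^2$, whatever the phases.

The second factor is equation 2 divided by $\sqrt2\,\psi_H\psi_V$. Bob's correction turns it into

$$\frac{1}{\sqrt2\,\psi_H\psi_V}\;|\psi\rangle\otimes\int ds\,\min(|C_H|,|C_V|)\,|s\rangle,$$

which proves $F=1$ and equation 3. The unknown optical phase multiplies all $\beta_j$ equally and has no effect.

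**Feedback.** Let $Z_\sigma(t)$ be the sum of $\epsilon_jg_\sigma(t_j)/\beta_j$ over clicks in arm $\sigma$ before $t$. Alice chooses $\phi_\sigma(t)$ so that

$$\mathrm{Re}\big[Z_\sigma(t)^*\,e^{-i\phi_\sigma(t)}g_\sigma(t)/\beta(t)\big]=0.$$

Each click then increases $|Z_\sigma|^2$ by exactly $|g(t_j)/\beta_j|^2$. We have $C_\sigma(s)=h_\sigma(s)Z_\sigma(s)$ for a cascade and $C_\sigma(s)=h_\sigma(s)Z_\sigma(\infty)$ for an uncorrelated pair. Equation 4 follows in both cases, although Alice does not know $s$.

**Success probability.** For matched envelopes $S_\sigma=|h|^2n_\sigma/\mu$, where the click numbers $n_H$ and $n_V$ are Poissonian with means $\mu p$ and $\mu q$. Hence

$$P=\frac{\langle m\rangle}{2\mu pq},\qquad m=\min(n_H,n_V).\tag{10}$$

For $n_H,n_V\ge1$ we have $m\ge n_Hn_V/(n_H+n_V-1)$. Shifting both Poisson sums by one gives $\langle m\rangle\ge\mu^2pq\,\langle1/(N+1)\rangle=\mu pq(1-e^{-\mu})$, with $N$ Poissonian of mean $\mu$. Thus $P\ge(1-e^{-\mu})/2$.

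For $p=q$, the difference $k=n_H-n_V$ has probability $e^{-\mu}I_k(\mu)$. The recurrence $2kI_k=\mu(I_{k-1}-I_{k+1})$ gives $\langle|k|\rangle=\mu e^{-\mu}(I_0+I_1)$. Substituting $\langle m\rangle=(\mu-\langle|k|\rangle)/2$ gives equation 5.

For general envelopes, put $w(s)=\int|f|^2dt$, so that $\int w\,ds=1$. By Campbell's theorem for Poisson sums, $S_H\pm S_V$ has mean $(p\pm q)w$ and variance $\int|f|^4/|\beta|^2dt$. It follows that $\int ds\,\langle|S_H-S_V|\rangle\le|p-q|+\kappa$. Using $2\min(x,y)=x+y-|x-y|$ we obtain $4pqP\ge1-|p-q|-\kappa$. Equation 6 follows because $4pq\le1$.

For $\gamma_{XX}=2\gamma_X=2\gamma$ we have $|f|^2=2\gamma^2e^{-\gamma(t+s)}$ on $t<s$. With $|\beta|^2=\Phi$ and $y=e^{-\gamma s}$,

$$\kappa=\sqrt{2\gamma/\Phi}\int_0^1\sqrt{1-y^2}\,dy=\frac\pi4\sqrt{\gamma_{XX}/\Phi}.$$

**Optimality.** Consider any measurement by Alice that commutes with the total (laser plus XX) photon number at each time and in each polarisation. This includes all photon-counting analysers made of instantaneous, polarisation-preserving passive optics with vacuum ancillas and feedback. Bob may apply any operation. We require unit fidelity only for the inputs D, A, R and L.

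Nothing changes if these photon numbers are first measured non-destructively, with result $\{t_j,\sigma_j\}$. Factoring out the laser-only amplitude as in equation 9 leaves

$$\frac{\psi_V|u_H\rangle+\psi_H|u_V\rangle}{\sqrt2\,\psi_H\psi_V},\qquad |u_\sigma\rangle=\sum_{j\in\sigma}|j\rangle\int ds\,\frac{f_\sigma(t_j,s)}{\beta(t_j)}|\sigma,s\rangle.$$

The orthonormal states $|j\rangle$ specify which photon is in the XX input. Thus $\|u_\sigma\|^2=\int S_\sigma\,ds$.

Let $K_l$ be the Kraus operators from this space to Bob's qubit for the accepted outcomes. The linear map $\psi\mapsto K_l(\psi_Vu_H+\psi_Hu_V)$ has four distinct eigendirections in two dimensions, so it equals a number $c_l$ times the identity. Then $|c_l|=\|K_lu_H\|=\|K_lu_V\|$. Since $\sum_lK_l^\dagger K_l\le1$, we have $\sum_l|c_l|^2\le\min_\sigma\|u_\sigma\|^2$, and so

$$P\le\frac1{2pq}\Big\langle\min\Big(\int S_H\,ds,\int S_V\,ds\Big)\Big\rangle.$$

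For an uncorrelated pair both $S_\sigma$ are proportional to $|h(s)|^2$, and equations 3 and 4 attain this bound.

**Rough polarisation estimate.** Alice measures each Stokes component with a mean of $\mu_0/3$ photons, and estimates it as the count difference divided by $\mu_0/3$. This does not disturb the rest of a coherent state. Each estimate is unbiased with variance $3/\mu_0$. Writing an overbar for the average over these counts, the length $\Delta$ of the error vector satisfies $\overline{\Delta^2}=9/\mu_0$ and $\overline{\Delta^{2k}}=O(\mu_0^{-k})$.

If the estimate is rotated onto the equator, then $|p-q|\le\Delta$. The mean of $|p-q|$ is therefore at most $3/\sqrt{\mu_0}$, as used in the main text.

If it is rotated onto H and $\Delta<1$, the true Stokes vector makes an acute angle $\vartheta$ with the H axis, with $\sin\vartheta\le\Delta$. Hence $q=(1-\cos\vartheta)/2\le\Delta^2/4+\Delta^4$. This bound holds trivially for $\Delta\ge1$ as well, so for every input

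$$\overline q\le\frac9{4\mu_0}+O(\mu_0^{-2}),\qquad\overline{q^k}=O(\mu_0^{-k}).\tag{11}$$

**Two-stage analyser.** Let $r(t)=\int_t^\infty|g|^2dt'$ be the fraction of the XX wavepacket still to arrive. The laser light left after the estimate has mean photon number $\mu_1$ and envelope $|\beta|^2=\mu_1|g|^2/(2\sqrt r)$. We fix a parameter $\lambda>0$.

In stage 1, Alice feeds each arm with a flux $q|g|^2/(\lambda r)$ taken from the V component of the laser, rotated to the polarisation of that arm. She discards the other laser light. The required splitting ratio does not depend on $q$, and enough light is available while $r\ge r_0=16/(\lambda\mu_1)^2$. If there is no click by then, she stops. This has probability at most $r_0$, because the XX photon must lie in the remaining tail, and it leaves Bob's photon unpolarised.

Stage 2 starts at the first click. The arm that clicked receives the full V component and the other arm receives the full H component, with the feedback rule applied in both. Each arm's clicks thus involve only one laser component. We relabel the arms, and Bob's polarisations, by that component. The discarded coherent light factors out, so equations 2–4 hold as before, with $\beta_j$ the envelope actually applied.

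For the laser alone, stage 1 clicks occur at rate $a|g|^2/r$, where $a=2q/\lambda$. The value of $r$ at the first click therefore has density $ar^{a-1}$. That click contributes $\lambda r$ to $|Z_V|^2$, so at the end

$$|Z_V|^2=r(\lambda+W_V),\qquad|Z_H|^2=rW_H.$$

Here $rW_\sigma$ is the sum of $|g/\beta|^2$ over the stage 2 clicks in arm $\sigma$. Given $r$, the variables $W_H$ and $W_V$ are independent, with means $p$ and $q$ and variances $pv$ and $qv$, where

$$v(r)=\frac1{r^2}\int_0^r\frac{2\sqrt{r'}}{\mu_1}\,dr'=\frac4{3\mu_1\sqrt r},\qquad\int_0^1v\,dr=\frac8{3\mu_1}.$$

**Exact operation.** Equation 3 becomes

$$P=\frac1{\lambda p}\int_{r_0}^1dr\,r^a\big\langle\min(W_H,\lambda+W_V)\big\rangle.$$

Take $\lambda=1/2$ and suppose first that $q\le1/8$. Put $Y=(W_V-q)-(W_H-p)$ and $d=1/2-2q>0$. Then

$$\min(W_H,\lambda+W_V)=\lambda+W_V-\max(Y-d,0)\ge\lambda+W_V-\frac{Y^2}{4d}.$$

Since $\langle Y^2\rangle=v$, integration gives

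$$P\ge\frac{1+2q}{p(1+4q)}-\frac{(1+2q)r_0}{p}-\frac8{3\mu_1p(1-4q)}.$$

The first term is at least $1-q$, so $1-P\le q+8/(3\mu_1)+O(q/\mu_1+\mu_1^{-2})$. For $q>1/8$ we simply use $1-P\le64q^2$. Averaging with equation 11 at $\mu_0=\mu_1=\mu/2$ gives $1-P\le59/(6\mu)+O(\mu^{-2})$, which proves equation 7.

**Deterministic operation.** Take $\lambda=1$, and let Bob correct the phases without attenuating. His polarisation vector, relative to the laser-only amplitude, is

$$\frac{|Z_V|\,\psi_H|H\rangle+|Z_H|\,\psi_V|V\rangle}{\sqrt2\,\psi_H\psi_V}.$$

Its component orthogonal to $|\psi\rangle$ has squared modulus $(|Z_V|-|Z_H|)^2/2$. Including the runs with no click,

$$1-F\le q\int_{r_0}^1dr\,r^a\Big\langle\big(\sqrt{1+W_V}-\sqrt{W_H}\big)^2\Big\rangle+\frac{r_0}2.$$

The two square roots add to at least one, so the average is at most $\langle(1+W_V-W_H)^2\rangle=4q^2+v$. Therefore

$$1-F\le4q^3+\frac{8q}{3\mu_1}+\frac8{\mu_1^2}.$$

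Averaging with equation 11 at $\mu_0=\mu_1=\mu/2$ gives $(24+32)/\mu^2+O(\mu^{-3})$, which proves equation 8.

**Source imperfections and loss.** For a fixed input, the event that Bob delivers a photon orthogonal to $|\psi\rangle$ is described by an operator $0\le E\le1$ on the source output. Unit fidelity means $E|\Psi\rangle=0$, so $E\le1-|\Psi\rangle\langle\Psi|$. The probability of the event is thus at most $1-F_s$.

Now take the setting of equation 5 with XX efficiency $\eta$. A common detector efficiency can be absorbed into $\eta$ and $\mu$. When the XX photon is lost, the record comes from the laser alone and Bob's photon is unpolarised. It passes the filter with probability $Q=\langle m/n_H+m/n_V\rangle/2$, where records with $m=0$ count as zero. It then has fidelity 1/2. Hence

$$P_\eta=\eta P+(1-\eta)Q,\qquad1-F_\eta=\frac{(1-\eta)Q}{2P_\eta}.$$

The infidelity increases with $Q/P$. Since $Q<\langle m\rangle$ and $P=2\langle m\rangle/\mu$, we have $Q/P<\mu/2$. The two-click herald keeps only $n_H=n_V=1$. It has smaller $P$ and $Q$, with $Q/P=\mu/2$, so both its rate and its fidelity are lower.

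**Benchmarks.** The classical bound follows by averaging $1/(N+2)$ over the Poisson distribution and applying Jensen's inequality.

The single-click scheme of ref. 5 uses a different resource: an emitter, phase-locked to the laser, that radiates with adjustable probability $\xi^2$. With ideal number-resolving detectors, an exact equatorial output requires $\xi^2=(1-\xi^2)\mu$. Its success probability is then $2\mu e^{-\mu}/(1+\mu)$. This exceeds equation 5 for weak pulses but never reaches 0.42. The ideal reflection scheme of ref. 6 heralds on exactly one photon, with probability at most $1/e$.
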